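\documentclass[aps,pra,twocolumn,10pt,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{enumitem}
\usepackage{hyperref}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}_C}
\newcommand{\Cd}{\mathbb{C}^d}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Rigidity and dimension-free stability of coherence-preserving operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quantum channels that conserve coherence, either exactly or approximately. Peng, Jiang and Fan found that an incoherent operation conserving a coherence measure on all states is unitary, provided that the measure obeys an additional criterion on its maximizers. We show that neither this criterion nor the incoherence of the operation is needed. For every nonzero coherence measure, even an unfaithful or discontinuous one, the only conserving channels are the unitary incoherent operations. We then prove a robust version. If the largest gain and the largest loss of relative entropy of coherence on pure inputs add up to $\eta$, the channel is within diamond distance $120\eta$ of a unitary incoherent operation. The constant does not depend on the dimension, and the linear rate is optimal. For the geometric measure of coherence no dimension-free bound exists.
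\end{abstract}
\maketitle

\section{Introduction.}
Superposition in a fixed basis is a resource for quantum information processing, and the framework of Ref.~\cite{baumgratz} has made it possible to measure and convert this resource~\cite{winter,review}. A basic question in the theory is which processes leave the amount of coherence unchanged. Bai and Du~\cite{bai} proved that an incoherent operation sending every maximally coherent state (MCS) to a MCS is unitary. Peng, Jiang and Fan~\cite{peng} studied the coherence-value preserving operations (CVPOs) of a measure, which conserve its value on all states. They proposed a fifth criterion for coherence measures, namely that only the MCSs attain the maximum, and under it they identified the incoherent CVPOs with the unitary incoherent operations. They expected that measures violating this criterion could have further CVPOs.

Related work has concentrated on freezing the coherence of particular states~\cite{bromley}. For strictly incoherent channels, Yu \emph{et al.}~\cite{yu} showed that all measures are frozen exactly when the relative entropy of coherence is, and Bai and Du~\cite{frozen} described the channels that freeze certain families of states. These results assume an incoherent channel and exact conservation. Inexact conservation is quantified by the cohering and decohering powers~\cite{mani,bu,takahashi}, but we know of no dimension-free estimate of a channel in terms of them. Such an estimate cannot be taken for granted. Conservation laws often force unitarity or antiunitarity, as in Wigner's theorem or for the von Neumann entropy~\cite{underwood}, yet the approximate forms of Wigner's theorem for nonlinear maps necessarily depend on the dimension~\cite{cuesta,looi}.

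In this work we strengthen the characterization of Ref.~\cite{peng} in two directions. Theorem~\ref{thm:exact} determines the CVPOs of every nonzero coherence measure among all channels. They are always the unitary incoherent operations, so the fifth criterion is not needed for this purpose and the expected additional CVPOs do not exist. Theorem~\ref{thm:stable} treats approximate conservation of the relative entropy of coherence. It bounds the diamond distance from the unitary incoherent operations by a universal constant times the change of coherence. The hypothesis involves only pure inputs without a reference system, while the conclusion covers all inputs, including entangled ones.

\section{Review of quantifying coherence.}
We fix a basis $\{\ket{j}\}_{j=0}^{d-1}$ of $\Cd$, with $2\le d<\infty$. A \emph{channel} is a completely positive trace-preserving map from the $d\times d$ matrices to themselves. We write $\psi=\ket{\psi}\!\bra{\psi}$ and $\Ad_K(\rho)=K\rho K^\dag$. For a set $J$ of indices, $P_J$ is the projector onto $\mathbb{C}^J:=\mathrm{span}\{\ket{j}:j\in J\}$, and $P_J^\perp=I-P_J$. The map $\Delta$ erases all off-diagonal entries. We use three definitions from Refs.~\cite{baumgratz,peng}.
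\begin{enumerate}[label=(D\arabic*)]
\item A state is \emph{incoherent} if it is diagonal.
\item A channel is an \emph{incoherent operation} if it has Kraus operators $K_n$ such that each $\Ad_{K_n}$ maps diagonal matrices to diagonal matrices. The unitary ones are the $\Ad_g$ with $g\in\G$, where $\G$ is the group of permutation matrices multiplied by diagonal unitaries.
\item The \emph{MCSs} are the vectors $g\ket{\Psi_d}$ with $g\in\G$ and $\ket{\Psi_d}=d^{-1/2}\sum_j\ket{j}$.
\end{enumerate}
A coherence measure is a function $C$ from states to $[0,\infty)$ that meets four criteria~\cite{baumgratz}.
\begin{enumerate}[label=(C\arabic*)]
\item $C$ vanishes on incoherent states. It is called \emph{faithful} if it vanishes nowhere else.
\item Incoherent operations do not increase $C$.
\item They do not increase its average over the outcomes $n$ either.
\item $C$ is convex.
\end{enumerate}
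The criterion added in Ref.~\cite{peng} is the following.
\begin{enumerate}[label=(C5)]
\item Only the MCSs maximize $C$.
\end{enumerate}
The relative entropy of coherence is $C_r(\rho)=S(\Delta\rho)-S(\rho)$, where $S$ is the von Neumann entropy. It equals the distillable coherence~\cite{winter}. Entropies are in bits, and $h$ denotes the binary entropy.

The symbols $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\diamond$ stand for the operator, trace and diamond norms. We shall use three standard facts~\cite{watrous}. Two channels are at diamond distance at most $2$. A completely positive map has $\|\mathcal{N}\|_\diamond=\|\mathcal{N}^\dag(I)\|$. Finally,
\begin{equation}\label{eq:Ad}
\|\Ad_K-\Ad_W\|_\diamond\le2\|K-W\|\quad\text{if }\|K\|,\|W\|\le1 .
\end{equation}

\section{Unitary incoherent operations.}
Our exact result needs much less than (C1)--(C4). We call a real-valued function $C$ on the states \emph{admissible} if it has the following properties.
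\begin{enumerate}[label=(A\arabic*)]
\item $C$ vanishes on incoherent states, but not identically.
\item $C\circ\Ad_g=C$ for all $g\in\G$.
\item $C$ is convex or continuous.
\end{enumerate}
Every nonzero coherence measure is admissible, because (A2) follows from applying (C2) to $g$ and to $g^\dag$~\cite{peng}. From now on a CVPO of $C$ means any channel $\Phi$, incoherent or not, with $C\circ\Phi=C$. The set $\M$ of CVPOs is closed under composition and contains every $\Ad_g$ with $g\in\G$. We begin with its unitary members.

\begin{lemma}\label{lem:irr}
Let $L$ be a real linear space of Hermitian matrices that is invariant under all $\Ad_g$, $g\in\G$. Either $L$ consists of diagonal matrices, or it contains every Hermitian matrix with zero diagonal.
\end{lemma}
\begin{proof}
Suppose that $H\in L$ has an entry $H_{jk}\ne0$ with $j\neq k$. Let $D=\sum_le^{i\theta_l}\ket{l}\!\bra{l}$ have independent uniform phases. For each real $\phi$, the average of $2\cos(\theta_j-\theta_k-\phi)DHD^\dag$ belongs to $L$ and equals $e^{i\phi}H_{jk}\ket{j}\!\bra{k}+\mathrm{H.c.}$ These matrices and their permutations span the Hermitian matrices with zero diagonal.
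\end{proof}

\begin{lemma}\label{lem:unitary}
If $C$ is admissible, $W$ is unitary and $\Ad_W\in\M$, then $W\in\G$.
\end{lemma}
\begin{proof}
The unitaries that conserve $C$ form a group $\Gamma\supseteq\G$. Let $L$ be the real span of the matrices $UDU^\dag$ with $U\in\Gamma$ and $D$ real diagonal. It is invariant under $\G$ and contains the real diagonal matrices. If $W\notin\G$, some $W\ket{j}\!\bra{j}W^\dag$ is not diagonal, and Lemma~\ref{lem:irr} shows that $L$ contains all Hermitian matrices.

We can then choose a basis $X_1,\dots,X_{d^2}$ of the Hermitian matrices among the $UDU^\dag$. Each $e^{itX_l}$ lies in $\Gamma$. By the inverse function theorem, the products $e^{it_1X_1}\cdots e^{it_{d^2}X_{d^2}}$ cover a neighborhood of $I$ in the connected group $U(d)$, so $\Gamma=U(d)$. Every state can be diagonalized, hence $C\equiv0$, contrary to (A1).
\end{proof}

\section{Coherence-value preserving operations.}
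It remains to exclude the nonunitary channels. We do this separately for continuous and discontinuous functions.

\begin{lemma}\label{lem:cont}
If $C$ is admissible and continuous, every $\Phi\in\M$ is unitary.
\end{lemma}
\begin{proof}
Let $L$ be the set of traceless Hermitian $H$ such that $C(\rho+tH)=C(\rho)$ whenever $\rho$ and $\rho+tH$ are invertible states. It is invariant under real multiples and under $\G$. It is also closed under sums. Indeed, if $H_1,H_2\in L$, then $C(\rho+tH_1+tH_2)=C(\rho)$ for every invertible $\rho$ and small $t$. Thus $C$ is locally constant, and therefore constant, on each segment of invertible states in the direction $H_1+H_2$.

If $L$ contained all Hermitian matrices with zero diagonal, we would have $C(\rho)=C(\Delta\rho)=0$ for invertible $\rho$, and $C\equiv0$ by continuity. By Lemma~\ref{lem:irr}, $L$ therefore consists of diagonal matrices.

Next we pass to the long-time limit of $\Phi$, a standard construction~\cite{wolf}. The powers of $\Phi$ are bounded, so its eigenvalues lie in the closed unit disk and those of modulus one have trivial Jordan blocks. Choose $n_l\to\infty$ so that the $n_l$th powers of the latter eigenvalues tend to $1$. Then $\Phi^{n_l}$ converges to a channel $\mathcal{E}$ with $\mathcal{E}^2=\mathcal{E}$, and $\mathcal{E}\in\M$ by continuity.

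For Hermitian $X$, the matrix $X-\mathcal{E}(X)$ is traceless and is annihilated by $\mathcal{E}$. It therefore belongs to $L$. By linearity, $X-\mathcal{E}(X)$ is diagonal for every matrix $X$. Taking $X=\ket{j}\!\bra{k}$ with $j\ne k$, we find that the Kraus operators of $\mathcal{E}$ obey $\sum_n(E_n)_{jj}\overline{(E_n)_{kk}}=1$. Together with $\sum_nE_n^\dag E_n=I$, this gives
\begin{equation*}
\sum_n\big\|E_n\ket{j}-(E_n)_{kk}\ket{j}\big\|^2=\sum_n|(E_n)_{kk}|^2-1\le0 .
\end{equation*}
Each $E_n$ is thus a multiple of $I$, and $\mathcal{E}=\id$.

A limit point $\Lambda$ of $\Phi^{n_l-1}$ is now a channel with $\Lambda\circ\Phi=\id$. If $B_m$ and $K_n$ are Kraus operators of $\Lambda$ and $\Phi$, every product $B_mK_n$ is a multiple of $I$. Some product is nonzero. The corresponding $B_m$ is invertible, and all $K_n$ are proportional to its inverse. Hence $\Phi$ is unitary.
\end{proof}

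Convex measures can be discontinuous at singular states, and then the limit $\mathcal{E}$ need not inherit the conservation law. In that case the discontinuities themselves constrain the channel.

\begin{lemma}\label{lem:disc}
If $C$ is admissible, convex and not continuous, every $\Phi\in\M$ is unitary.
\end{lemma}
The idea is that a CVPO maps points of discontinuity to points of discontinuity, so it cannot raise the rank of one whose rank is largest. This forces it to map basis states to pure states, and channels of that kind can be analyzed directly. The proof is given in Appendix~\ref{app:disc}.

\begin{theorem}\label{thm:exact}
Let $C$ be admissible, for instance any nonzero measure obeying {\rm(C1)}, {\rm(C2)} and {\rm(C4)}. A channel $\Phi$ satisfies $C(\Phi(\rho))=C(\rho)$ for all states $\rho$ if and only if $\Phi=\Ad_g$ for some $g\in\G$.
\end{theorem}
\begin{proof}
Sufficiency is (A2). Conversely, $\Phi$ is unitary by Lemma~\ref{lem:cont} or Lemma~\ref{lem:disc}, and it is incoherent by Lemma~\ref{lem:unitary}.
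\end{proof}

The definition of coherence-preserving operations proposed in Ref.~\cite{peng} is therefore reproduced by each nonzero measure on its own. This includes unfaithful measures and those that violate (C5), such as the measure $C_f$ of Ref.~\cite{bai}. Appendix~\ref{app:examples} shows that the assumptions cannot simply be dropped.

We have not used Lemma~2 of Ref.~\cite{peng}, according to which an incoherent operation that outputs a MCS must be unitary. That statement is too strong: for the cyclic shift $X$, the nonunitary channel $(\id+\Ad_X)/2$ fixes $\Psi_d$. The characterization of CVPOs deduced from it is nevertheless correct, by Ref.~\cite{bai} or by Theorem~\ref{thm:exact}.

\section{Approximately coherence-preserving operations.}
For an arbitrary channel $\Phi$ we define
\begin{equation}
\varepsilon_\pm=\max_{\psi\ \mathrm{pure}}\pm\big[C_r(\Phi(\psi))-C_r(\psi)\big],\quad
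\eta=\varepsilon_++\varepsilon_- .
\end{equation}
The gain $\varepsilon_+$ and the loss $\varepsilon_-$ are pure-state versions of the generalized cohering and decohering powers~\cite{bu}. Both are nonnegative, as the inputs $\ket{0}$ and $\ket{\Psi_d}$ show. If $\Phi$ maps incoherent states to incoherent states, then $\varepsilon_+=0$ by monotonicity of the relative entropy.

\begin{theorem}\label{thm:stable}
In every dimension $d$, every channel $\Phi$ satisfies
\begin{equation}\label{eq:main}
\min_{g\in\G}\|\Phi-\Ad_g\|_\diamond\le120\,\eta .
\end{equation}
For each $d\ge2$ there are channels with arbitrarily small $\eta>0$ for which the left-hand side exceeds $0.4\,\eta$.
\end{theorem}

Testing only the MCSs, as in Refs.~\cite{bai,peng}, cannot give such a bound. The channel that measures whether the system is in $\ket{0}$ removes just $h(1/d)$ bits from every MCS. Yet it turns $(\ket{0}+\ket{1})/\sqrt2$ into a maximally mixed qubit, so its distance from every unitary is at least $1$. Continuity bounds for the entropy do not help either, since they carry a factor $\log_2d$.

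We avoid both difficulties by comparing the coherence of two states with that of their mixture. The terms that grow with $d$ then cancel, leaving a statement about one classical bit. Let $\ket{x}$ and $\ket{y}$ be unit vectors with \emph{disjoint supports}, meaning that $\ket{x}\in\mathbb{C}^J$ and $P_J\ket{y}=0$ for some $J$. For $0\le u\le1$ put
\begin{equation}
Y_u=u\,(x-y)+\sqrt{1-u^2}\,\big(\ket{x}\!\bra{y}+\ket{y}\!\bra{x}\big).
\end{equation}

\begin{lemma}\label{lem:bit}
For all such $\ket{x},\ket{y}$ and every set $T$ of indices,
\begin{align}
\|\Phi(Y_0)\|_1&\ge2(1-\eta),\label{eq:a}\\
\tr[P_T\Phi(Y_0)]&\le\sqrt{(2\ln2)\eta},\label{eq:b}\\
\tr[P_T\Phi(Y_{1/3})]&\le\tfrac13+2\eta.\label{eq:c}
\end{align}
\end{lemma}
\begin{proof}
Let $f(u)=h(\frac{1+u}{2})$, $a=\sqrt{(1+u)/2}$ and $b=\sqrt{(1-u)/2}$. The vectors
\begin{equation*}
\ket{\psi_0}=a\ket{x}+b\ket{y},\qquad\ket{\psi_1}=b\ket{x}-a\ket{y}
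\end{equation*}
satisfy $\psi_0-\psi_1=Y_u$ and $\psi_0+\psi_1=x+y$. Put $\bar C=\frac12[C_r(x)+C_r(y)]$. Since the supports are disjoint, the grouping rule for the Shannon entropy gives $\frac12[C_r(\psi_0)+C_r(\psi_1)]=f(u)+\bar C$. For the outputs $\sigma_i=\Phi(\psi_i)$ and their mean $\bar\sigma=\frac12[\Phi(x)+\Phi(y)]$ we obtain
\begin{align*}
\tfrac12[C_r(\sigma_0)+C_r(\sigma_1)]&\ge f(u)+\bar C-\varepsilon_- ,\\
C_r(\bar\sigma)&\le\bar C+\varepsilon_+ ,
\end{align*}
where the second line uses the convexity of $C_r$. Let $\chi(\sigma_0,\sigma_1)=S(\bar\sigma)-\frac12S(\sigma_0)-\frac12S(\sigma_1)$ be the Holevo quantity. Subtracting the two lines yields
\begin{equation}\label{eq:key}
\chi(\sigma_0,\sigma_1)-\chi(\Delta\sigma_0,\Delta\sigma_1)\ge f(u)-\eta .
\end{equation}
For $u=0$ this implies $\chi(\sigma_0,\sigma_1)\ge1-\eta$. Any two states obey $\chi(\sigma_0,\sigma_1)\le\frac12\|\sigma_0-\sigma_1\|_1$ in bits (Theorem~14 of Ref.~\cite{briet}; see also Ref.~\cite{audenaert}), and Eq.~(\ref{eq:a}) follows.

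Now choose the label $i$ uniformly and measure $\sigma_i$ in the basis. The conditional entropy of $i$ given the outcome is $1-\chi(\Delta\sigma_0,\Delta\sigma_1)$. It is at least $f(u)-\eta$, by Eq.~(\ref{eq:key}) and $\chi(\sigma_0,\sigma_1)\le1$. Guessing $i=0$ exactly when the outcome lies in $T$ succeeds with probability $(1+v)/2$, where $v=\tr[P_T\Phi(Y_u)]$. Fano's inequality therefore gives
\begin{equation}
f(v)\ge f(u)-\eta .
\end{equation}
For $u=0$, Pinsker's inequality $f(v)\le1-v^2/(2\ln2)$ gives Eq.~(\ref{eq:b}). For $u=1/3$, we use that $f$ is concave on $[-1,1]$ with $f'(1/3)=-1/2$. Thus $f(v)\le f(1/3)-\frac12(v-\frac13)$, which gives Eq.~(\ref{eq:c}).
\end{proof}

The next step shows that the environment ends in nearly the same pure state for every input. That preserved distinguishability makes the environment forget the input is the weak decoupling duality of Hayden and Winter~\cite{hayden}. Weak decoupling alone does not control the diamond norm. Here one MCS supplies the missing purity.

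\begin{lemma}\label{lem:near}
If $\eta\le1/60$, there is a unitary $W$ with $\|\Phi-\Ad_W\|_\diamond\le26\eta$.
\end{lemma}
\begin{proof}
Let $V:\Cd\to\Cd\otimes\mathcal{H}_E$ be a Stinespring isometry of $\Phi$. Because the output has dimension $d$,
\begin{equation*}
S(\Phi(\Psi_d))\le\log_2d-C_r(\Phi(\Psi_d))\le\eta .
\end{equation*}
The largest eigenvalue $\lambda$ of $\Phi(\Psi_d)$ therefore obeys $\lambda\ge2^{-\eta}\ge1/2$ and $2(1-\lambda)\le h(\lambda)\le\eta$. Let $\ket{e}\in\mathcal{H}_E$ be the corresponding Schmidt vector of $V\ket{\Psi_d}$, and let $\Pi=I\otimes(I-\ket{e}\!\bra{e})$. Then
\begin{equation}\label{eq:flat}
\|\Pi V\ket{\Psi_d}\|\le\sqrt{\eta/2}.
\end{equation}

Up to a phase, any unit vector can be written as $\ket{\psi}=a\ket{0}+ib\ket{y}$ with $a,b\ge0$ and a unit vector $\ket{y}\perp\ket{0}$. Apply Eq.~(\ref{eq:a}) with $\ket{x}=\ket{0}$, and choose a Hermitian unitary $Q$ with $\tr[Q\Phi(Y_0)]=\|\Phi(Y_0)\|_1$. We get $\mathrm{Re}\bra{y}V^\dag(Q\otimes I)V\ket{0}\ge1-\eta$, that is,
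\begin{equation*}
\|V\ket{y}-(Q\otimes I)V\ket{0}\|\le\sqrt{2\eta}.
\end{equation*}
The operator $R=aI+ibQ$ is unitary, and $V\ket{\psi}$ is within $\sqrt{2\eta}$ of $(R\otimes I)V\ket{0}$. Since $R\otimes I$ commutes with $\Pi$,
\begin{equation*}
\big|\,\|\Pi V\ket{\psi}\|-\|\Pi V\ket{0}\|\,\big|\le\sqrt{2\eta}.
\end{equation*}
Using this for $\ket{\psi}$ and for $\ket{\Psi_d}$, together with Eq.~(\ref{eq:flat}), we obtain
\begin{equation}
\kappa:=\|\Pi V\|^2\le\big(\sqrt{\eta/2}+2\sqrt{2\eta}\big)^2=\tfrac{25}{2}\eta\le\tfrac5{24}.
\end{equation}

Put $K=(I\otimes\bra{e})V$ and $A=V^\dag\Pi V$. Then $\Phi=\Ad_K+\mathcal{N}$, where $\mathcal{N}$ is completely positive and $\mathcal{N}^\dag(I)=A$. The polar decomposition of the square matrix $K$ is $K=W\sqrt{I-A}$ with $W$ unitary. As $\sqrt{1-\kappa}\ge8/9$, we have
\begin{equation*}
\|K-W\|=\frac{\kappa}{1+\sqrt{1-\kappa}}\le\frac{9}{17}\kappa .
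\end{equation*}
By Eq.~(\ref{eq:Ad}), $\|\Phi-\Ad_W\|_\diamond\le\kappa+\frac{18}{17}\kappa\le26\eta$.
\end{proof}

To locate $W$ we average over the sign flips $Z_J=P_J-P_J^\perp$, a familiar device in the perturbation theory of operator algebras~\cite{christensen}. The mean of $Z_JXZ_J$ over all subsets $J$ is $\Delta X$, so
\begin{equation}\label{eq:avg}
\|X-\Delta X\|\le\max_J\|[Z_J,X]\|=2\max_J\|[P_J,X]\| .
\end{equation}

\begin{lemma}\label{lem:mono}
If $\eta\le1/60$ and $W$ is as in Lemma~\ref{lem:near}, there is $g\in\G$ with $\|W-g\|\le42\eta$.
\end{lemma}
\begin{proof}
Fix a set $T$ and consider the projector $B=W^\dag P_TW$. Each $Y_u$ is a difference of two states, so $(\Phi-\Ad_W)(Y_u)$ is traceless and has trace norm at most $52\eta$. Hence $\tr(BY_u)$ and $\tr[P_T\Phi(Y_u)]$ differ by at most $26\eta$. The phase of $\ket{y}$ is arbitrary, so Eqs.~(\ref{eq:b}) and (\ref{eq:c}) give
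\begin{align}
2|\!\bra{x}B\ket{y}\!|&\le\sqrt{(2\ln2)\eta}+26\eta\le0.6,\label{eq:rough}\\
\tr(BY_{1/3})&\le\tfrac13+28\eta\label{eq:fine}
\end{align}
for all unit vectors with disjoint supports. We use the first inequality to find a diagonal projector near $B$, and the second to estimate the distance to it.

By Eq.~(\ref{eq:rough}), $\|[P_J,B]\|=\|P_JBP_J^\perp\|\le0.3$ for every $J$. Equation~(\ref{eq:avg}) then gives $\|B-\Delta B\|\le0.6$. From $B^2=B$ and the case $J=\{j\}$ we get
\begin{equation*}
B_{jj}(1-B_{jj})=\sum_{k\ne j}|B_{jk}|^2\le0.09,
\end{equation*}
so each $B_{jj}$ is at most $0.1$ or at least $0.9$. With $J(T)=\{j:B_{jj}\ge0.9\}$ it follows that
\begin{equation*}
\sin t:=\|B-P_{J(T)}\|\le0.7,\qquad0\le t<\pi/4 .
\end{equation*}

Suppose that $t>0$. By the normal form for two projectors~\cite{halmos}, there are unit vectors $\ket{x}$ in the range and $\ket{y}$ in the kernel of $P_{J(T)}$ such that, on their span, $B$ is the projector onto $\cos t\ket{x}+\sin t\ket{y}$. These vectors have disjoint supports. Equation~(\ref{eq:rough}) gives $\sin2t\le0.6$, hence $\sin t\le1/\sqrt{10}$ and $\cos t\ge3/\sqrt{10}$. Equation~(\ref{eq:fine}) reads $\cos2t+\sqrt8\sin2t\le1+84\eta$, or
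\begin{equation*}
\sin t\,\big(\sqrt8\cos t-\sin t\big)\le42\eta .
\end{equation*}
The bracket is at least $(3\sqrt8-1)/\sqrt{10}>7/3$. For every $T$ we have thus shown
\begin{equation}\label{eq:proj}
\|W^\dag P_TW-P_{J(T)}\|\le s:=\min\{18\eta,1/\sqrt{10}\}.
\end{equation}

Projectors at distance less than one have equal rank. Therefore $J(\{k\})$ has a single element $\pi(k)$, and $|W_{k,\pi(k)}|^2\ge0.9$. The columns of $W$ are unit vectors, so $\pi$ is a permutation. For a general $T$, the diagonal entry of $W^\dag P_TW$ at $\pi(k)$ is $\sum_{l\in T}|W_{l,\pi(k)}|^2$. It is at least $0.9$ if $k\in T$ and at most $0.1$ otherwise. Hence $J(T)=\pi(T)$.

Let $g_0\ket{k}=\ket{\pi(k)}$ and $W'=g_0W$. Equation~(\ref{eq:proj}) becomes $\|W'^\dag P_JW'-P_J\|\le s$ for all $J$. By Eq.~(\ref{eq:avg}), $\|W'-\Delta W'\|\le2s$. For $J=\{j\}$ the same bound reads $\sqrt{1-|W'_{jj}|^2}\le s$, so $1-|W'_{jj}|\le s^2$. The diagonal unitary $D$ with entries $W'_{jj}/|W'_{jj}|$ therefore satisfies
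\begin{equation*}
\|W'-D\|\le2s+s^2\le18\big(2+1/\sqrt{10}\big)\eta\le42\eta .
\end{equation*}
We take $g=g_0^\dag D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
If $\eta>1/60$, the right-hand side of Eq.~(\ref{eq:main}) exceeds $2$ and there is nothing to prove. Otherwise Lemmas~\ref{lem:near} and \ref{lem:mono}, with Eq.~(\ref{eq:Ad}), give $\|\Phi-\Ad_g\|_\diamond\le26\eta+84\eta\le120\eta$. The channels for the second statement are constructed in Appendix~\ref{app:rel}.
\end{proof}

Theorem~\ref{thm:stable} makes quantitative the observation of Ref.~\cite{peng} that the coherence of an unknown state cannot be protected from noise. If an incoherent operation is at diamond distance $\delta$ from the unitary incoherent operations, some pure state loses at least $\delta/120$ bits of distillable coherence, however large the system is. The choice of measure matters here. In Appendix~\ref{app:geo} we exhibit channels that change the geometric coherence of every state by at most $4/\sqrt d$, while their distance from the unitary incoherent operations tends to the maximal value $2$.

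\section{Conclusion.}
We have shown that all nonzero coherence measures have the same CVPOs among all channels, namely the unitary incoherent operations. The proof uses neither faithfulness nor the criteria (C3) and (C5), and it uses (C2) only for unitaries. For the relative entropy of coherence this characterization is stable, with an error that is linear in the change of coherence and independent of the dimension. The best constant in Eq.~(\ref{eq:main}) lies between $0.4$ and $120$, and we have not determined it. Dimension-free stability fails for the geometric measure. Whether it holds for the coherence of formation, or for a suitably normalized $\ell_1$-norm of coherence, is left open.

\appendix
\section{Detailed proof of Lemma~\ref{lem:disc}.}\label{app:disc}
For a channel $\Phi$ with Kraus operators $K_n$ and a subspace $X$, let $\Phi[X]=\sum_nK_nX$. This is the support of $\Phi(\rho)$ for every state $\rho$ with support $X$. We put $m(\Phi)=\dim\Phi[\Cd]$. Two facts will be used repeatedly.
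\begin{enumerate}[label=(F\arabic*)]
\item The restriction of $C$ to the states supported in $X$ is continuous at each state whose support is exactly $X$.
\item If $\dim\Phi[DX]\le r$ for all diagonal unitaries $D$, then $\dim\Phi[P_JX]\le r$ for every $J$.
\end{enumerate}
Fact (F1) holds because a finite convex function is continuous on the relative interior of its domain (Theorem~10.1 of Ref.~\cite{rockafellar}). For (F2), take a basis $\{\ket{x_l}\}$ of $X$ and form the matrix with columns $K_n(P_J+zP_J^\perp)\ket{x_l}$. Its minors of order $r+1$ are polynomials in $z$ that vanish for $|z|=1$, so they also vanish at $z=0$.

\begin{proof}
\emph{Step 1: every $\Phi\in\M$ has $m(\Phi)\ge2$ and maps basis states to pure states.}
Among the points of discontinuity of $C$, choose a state $\sigma$ of largest rank $k$, and let $X$ be its support. Write $m=m(\Phi)$. By (A2), $C$ is discontinuous at $g\sigma g^\dag$ for each $g\in\G$. Now $C=C\circ\Phi$, the map $\Phi$ is continuous, and all its outputs are supported in $\Phi[\Cd]$. The restriction of $C$ to the states supported in $\Phi[\Cd]$ must therefore be discontinuous at $\Phi(g\sigma g^\dag)$. The rank of this state is at most $k$ by the choice of $\sigma$, and less than $m$ by (F1). Thus
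\begin{equation}
\dim\Phi[gX]\le r:=\min\{k,m-1\}\quad\text{for all }g\in\G .
\end{equation}
In particular $m\ge2$.

The $k$-dimensional space $X$ projects onto some $k$ coordinates. For every $J$ with $|J|=k$ we can hence find a permutation $g$ with $P_JgX=\mathbb{C}^J$. By (F2),
\begin{equation}\label{eq:coord}
\dim\Phi[\mathbb{C}^J]\le r\quad\text{whenever }|J|\le k .
\end{equation}
Suppose that $\Phi(\ket{j}\!\bra{j})$ has rank at least two, and start from $J=\{j\}$. As long as $\dim\Phi[\mathbb{C}^J]<m$, some index can be added to $J$ so that this dimension increases. After at most $k-1$ additions it is at least $\min\{k+1,m\}=r+1$, contradicting Eq.~(\ref{eq:coord}).

Now fix $\Phi\in\M$. By Step~1, its Stinespring isometry has the form $V\ket{j}=\ket{u_j}\otimes\ket{e_j}$, and the $\ket{u_j}$ are not all parallel. If all $\ket{e_j}$ are parallel, $\Phi$ has a single Kraus operator and is unitary. We show that this is so in both of the following cases.

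\emph{Step 2: some $\ket{u_j}$ has at least two nonzero components.}
For $g\in\G$, the channel $\Phi\circ\Ad_g\circ\Phi$ lies in $\M$. By Step~1, $\Phi$ therefore maps $g\ket{u_j}$ to a pure state. Given $a\ne b$, we permute two nonzero components of $\ket{u_j}$ to the positions $a,b$ and apply (F2) with $J=\{a,b\}$. This shows that $\alpha\ket{u_a}\ket{e_a}+\beta\ket{u_b}\ket{e_b}$ is a product vector for some $\alpha,\beta\ne0$. Hence $\ket{e_a}$ and $\ket{e_b}$ are parallel whenever $\ket{u_a}$ and $\ket{u_b}$ are not.

Fix $a,b$ with $\ket{u_a}$ and $\ket{u_b}$ not parallel. Each $\ket{u_c}$ fails to be parallel to at least one of them. So each $\ket{e_c}$ is parallel to $\ket{e_a}$ or to $\ket{e_b}$, and these two are parallel to each other.

\emph{Step 3: $\ket{u_j}=\ket{\pi(j)}$ for all $j$, with some function $\pi$.}
Suppose that $\pi(a)=\pi(b)$ for some $a\ne b$. Let $\Lambda\in\M$ map basis states to basis states, as $\Phi$ does. Since $m(\Lambda)\ge2$, a permutation $g$ can move two of the basis states in its image to $\ket{a}$ and $\ket{b}$. Then $\Phi\circ\Ad_g\circ\Lambda\in\M$ also maps basis states to basis states, and it has a smaller value of $m$. Repeating this leads to $m=1$, which Step~1 excludes.

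So $\pi$ is a permutation, and after composing $\Phi$ with its inverse we may assume
\begin{equation*}
\Phi(\ket{a}\!\bra{b})=\braket{e_b|e_a}\ket{a}\!\bra{b}.
\end{equation*}
Suppose that $|\!\braket{e_b|e_a}\!|<1$ for some pair. Let $\Lambda\in\M$ be the composition of the channels $\Ad_{g^\dag}\circ\Phi\circ\Ad_g$ over all permutations $g$. It fixes the diagonal and multiplies every off-diagonal entry by a factor of modulus less than one. For any state $\tau$, the states $\Lambda^n(\tau)$ are supported in the support of $\Delta\tau$ and converge to $\Delta\tau$. By (F1),
\begin{equation*}
C(\tau)=\lim_{n\to\infty}C(\Lambda^n(\tau))=C(\Delta\tau)=0,
\end{equation*}
contrary to (A1). Hence all $\ket{e_j}$ are parallel.
\end{proof}

\section{Analysis of specific coherence measures}
\subsection{Relative entropy of coherence}\label{app:rel}
We prove the second statement of Theorem~\ref{thm:stable}. Let $W_t$ rotate the plane of $\ket{0}$ and $\ket{1}$ by a real angle $0<t\le\pi/4$ and fix the other basis vectors. Suppose that $\ket{\psi}$ has weight $w$ in this plane, and that its normalized projection has overlap of modulus $\cos\alpha$ with $\ket{0}$, where $0\le\alpha\le\pi/2$. Then $C_r(\psi)$ is $w\,h(\cos^2\alpha)$ plus terms that $W_t$ does not change. The rotation changes $\alpha$ by at most $t$. With $z=\ln\tan\alpha$ and $\cosh z\ge1+z^2/2\ge\sqrt2|z|$, we find
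\begin{equation*}
\Big|\frac{d}{d\alpha}h(\cos^2\alpha)\Big|=\frac{2|z|}{\ln2\,\cosh z}\le\frac{\sqrt2}{\ln2}<2.1 .
\end{equation*}
The channel $\Ad_{W_t}$ therefore has $0<\eta\le4.2\,t$.

On the other hand, $W_t\ket{0}$ has overlap at most $\cos t$ with every basis vector. For all $g\in\G$ this gives
\begin{equation*}
\|\Ad_{W_t}-\Ad_g\|_\diamond\ge2\sin t\ge1.8\,t>0.4\,\eta .
\end{equation*}

\subsection{Geometric coherence}\label{app:geo}
The geometric coherence $C_{\rm geo}$~\cite{streltsov} is the convex roof of $1-\max_j|\!\braket{j|\psi}\!|^2$. Consider the reflection $W=I-2\ket{\Psi_d}\!\bra{\Psi_d}$. It changes each amplitude of a unit vector by at most $2/\sqrt d$, and it maps the pure-state decompositions of $\rho$ bijectively to those of $W\rho W^\dag$. Hence
\begin{equation}
|C_{\rm geo}(W\rho W^\dag)-C_{\rm geo}(\rho)|\le4/\sqrt d
\end{equation}
for all states. Nevertheless, for every $g\in\G$,
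\begin{equation}\label{eq:far}
\|\Ad_W-\Ad_g\|_\diamond\ge2\sqrt{1-4/d^2}.
\end{equation}
If $g$ sends some $\ket{j}$ to a different basis vector, then $|\!\bra{j}g^\dag W\ket{j}\!|=2/d$, and the input $\ket{j}$ proves Eq.~(\ref{eq:far}). If $g$ is diagonal, put $\mu=\tr(g^\dag)/d$. The numerical range of $g^\dag W$ is convex, and it contains both $\bra{\Psi_d}g^\dag W\ket{\Psi_d}=-\mu$ and $\tr(g^\dag W)/d=(1-2/d)\mu$. It therefore contains $0$. Some input then has orthogonal outputs under $W$ and $g$, and the distance is $2$.

\subsection{Examples outside Theorem~\ref{thm:exact}}\label{app:examples}
The function $C_{\rm trivial}$ of Ref.~\cite{peng}, which equals one on all coherent states and zero otherwise, obeys (A1) and (A2). It is conserved by the nonunitary channel $(\id+\Delta)/2$. It is neither continuous nor convex, as mixing a coherent state with $I/d$ shows. Thus it violates (C4), and (A3) cannot be omitted.

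For a qubit, let $C(\rho)=|\rho_{01}|^2/\rho_{11}$, with value zero when $\rho_{11}=0$. This function is convex and faithful. Amplitude damping sends $\rho_{01}\mapsto\sqrt p\,\rho_{01}$ and $\rho_{11}\mapsto p\rho_{11}$, so it conserves $C$ for every $0<p<1$. Thus (A2) cannot be omitted.

The assumptions on the map are needed as well. Projecting the Bloch ball onto its equatorial plane is positive but not completely positive, and it conserves the $\ell_1$-norm of coherence $2|\rho_{01}|$. If the output may be larger than the input, the channel $\rho\mapsto\rho\otimes I/2$ conserves $C_r$ without being isometric.

\begin{thebibliography}{99}
\bibitem{baumgratz} T. Baumgratz, M. Cramer, and M. B. Plenio, Phys. Rev. Lett. \textbf{113}, 140401 (2014).
\bibitem{winter} A. Winter and D. Yang, Phys. Rev. Lett. \textbf{116}, 120404 (2016).
\bibitem{review} A. Streltsov, G. Adesso, and M. B. Plenio, Rev. Mod. Phys. \textbf{89}, 041003 (2017).
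\bibitem{bai} Z. Bai and S. Du, \emph{Maximally coherent states}, arXiv:1503.07103.
\bibitem{peng} Y. Peng, Y. Jiang, and H. Fan, \emph{Maximally coherent states and coherence-preserving operations}, arXiv:1511.02576.
\bibitem{bromley} T. R. Bromley, M. Cianciaruso, and G. Adesso, Phys. Rev. Lett. \textbf{114}, 210401 (2015).
\bibitem{yu} X.-D. Yu, D.-J. Zhang, C. L. Liu, and D. M. Tong, \emph{Measure-independent freezing of quantum coherence}, arXiv:1603.01124.
\bibitem{frozen} Z. Bai and S. Du, \emph{Frozen condition of quantum coherence}, arXiv:2301.05891.
\bibitem{mani} A. Mani and V. Karimipour, \emph{Cohering and de-cohering power of quantum channels}, arXiv:1506.02304.
\bibitem{bu} K. Bu and C. Xiong, \emph{A note on cohering power and de-cohering power}, arXiv:1604.06524.
\bibitem{takahashi} M. Takahashi, S. Rana, and A. Streltsov, \emph{Creating and destroying coherence with quantum channels}, arXiv:2105.12060.
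\bibitem{underwood} N. G. Underwood and J. R. Hance, \emph{Convex conservation of von Neumann entropy implies unitarity or antiunitarity}, arXiv:2608.29373.
\bibitem{cuesta} J. Cuesta and M. M. Wolf, \emph{Are almost-symmetries almost linear?}, arXiv:1812.10019.
\bibitem{looi} S. Looi, \emph{Stability of isometries of quantum states}, arXiv:2609.37133.
\bibitem{watrous} J. Watrous, \emph{The Theory of Quantum Information} (Cambridge University Press, Cambridge, 2018).
\bibitem{wolf} M. M. Wolf, \emph{Quantum Channels and Operations: Guided Tour}, lecture notes (2012), Chap.~6.
\bibitem{briet} J. Bri\"et and P. Harremo\"es, \emph{Properties of classical and quantum Jensen-Shannon divergence}, arXiv:0806.4472.
\bibitem{audenaert} K. M. R. Audenaert, J. Math. Phys. \textbf{55}, 112202 (2014).
\bibitem{hayden} P. Hayden and A. Winter, \emph{Weak decoupling duality and quantum identification}, arXiv:1003.4994.
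\bibitem{christensen} E. Christensen, Invent. Math. \textbf{43}, 1 (1977).
\bibitem{halmos} P. R. Halmos, Trans. Am. Math. Soc. \textbf{144}, 381 (1969).
\bibitem{rockafellar} R. T. Rockafellar, \emph{Convex Analysis} (Princeton University Press, Princeton, 1970).
\bibitem{streltsov} A. Streltsov, U. Singh, H. S. Dhar, M. N. Bera, and G. Adesso, Phys. Rev. Lett. \textbf{115}, 020403 (2015).
\end{thebibliography}
\end{document}
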